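# The optimal dispersive decay rate of $(-\Delta)^m+V$ without spectral assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=(-\Delta)^m+V$ on $\mathbb R^n$, where $V$ is real and $|V(x)|\lesssim\langle x\rangle^{-\beta}$ for some $\beta$ above the scaling exponent $2m$. For $m\ge2$ and $n<2m(2m-1)$, and for $-\Delta+V$ on $\mathbb R^2$, we determine the optimal $L^1\to L^\infty$ decay rate of $e^{-itH}P_{ac}$, including logarithmic factors. The rate is given by one formula involving the zero-energy solutions. All threshold resonances, zero eigenvalues and embedded eigenvalues are allowed, and no smoothness of $V$ is needed. The proof replaces resolvent expansions by a scaling limit.

## 1. Introduction

Throughout, $H_0=(-\Delta)^m$ and $H=H_0+V$ act on $L^2(\mathbb R^n)$, with $V$ real and
$$|V(x)|\lesssim\langle x\rangle^{-\beta},\qquad \beta>2m .$$
The basic questions are when the free estimate
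$$\|e^{-itH}P_{ac}\|_{1\to\infty}\lesssim |t|^{-n/2m}\tag{1}$$
holds, and what replaces it when it fails.

### Previous results

For $m\ge2$, all of the following results assume that $H$ has no positive eigenvalues.

* Soffer, Wu and Yao [SWY] proved (1) for $(m,n)=(2,1)$ with $\beta>13$, $17$ or $25$, according to the resonance type, and indicated the improvements $7,9,13$. They asked whether one decay condition suffices for all types.
* The case $m=2$, $n=2,3,4$ was studied in [LSY, EGT, GT]. Wan and Yao [WY] treated all threshold types for $m=n=2$, with $\beta>11$, $14$ or $18$.
* Cheng, Huang, Huang and Zheng [CHHZ] obtained pointwise kernel bounds for odd $n<4m$. For a resonance of the $k$-th kind they need $\beta>\max(4m-n,n)+4k+4$. For a zero eigenvalue they give the worst-case rate $t^{-1/2m}$.
* Cheng, Soffer, Wu and Yao [CSWY] treated all threshold types for even $n\le4m$, under comparable decay conditions. They obtain $L^p\to L^{p'}$ bounds with $p'<\infty$.
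* Erdoğan, Goldberg and Green [EGG1] reached a scaling-critical Kato class, which contains our potentials, when $2m<n<4m$ and zero is regular. For $n\ge4m$, the known proofs of (1) require smoothness of $V$ (see [EG2]).

For $(m,n)=(1,2)$, Schlag [S] proved (1) when $\beta>3$ and zero is regular. Erdoğan and Green [EG1] treated threshold obstructions under stronger decay.

### New results

A *zero-energy solution* is a polynomially bounded distributional solution of $Hh=0$. Its *degree* is
$$\deg h=\inf\{b:\ h=O(\langle x\rangle^b)\}.$$
By Lemma 4, this is an integer or $-\infty$. Define
$$d=\min\Big(\{n\}\cup\{|n+2\deg h|:\ -\infty<\deg h<0\}\Big),\qquad \alpha=\frac{n-d}2 .$$
Then $\alpha$ is an integer, and no degree lies strictly between $\alpha-n$ and $-\alpha$. If $\alpha>0$, one of these two numbers is a degree.

Put $\kappa=1$ if $d>0$ and one of the following holds, and put $\kappa=0$ otherwise.

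**(L1)** There are zero-energy solutions $h=O(\langle x\rangle^{-\alpha})$ and $\psi=O(\langle x\rangle^{\alpha-n})$ for which $\int_{|x|<R}h\bar\psi$ is unbounded in $R$.

**(L2)** $\alpha=0$, and there are zero-energy solutions with $h_1/\log|x|\to1$ and $h_2\to1$ at infinity.

For $t\ge2$ set
$$\rho(t)=\begin{cases}t^{-d/2m}(\log t)^{2\kappa},&d>0,\\ (\log t)^{-1},&d=0.\end{cases}$$

**Theorem 1.** *Let $m\ge2$ and $1\le n<2m(2m-1)$, or let $(m,n)=(1,2)$. Let $\beta>2m$. Then*
$$\|e^{-itH}P_{ac}\|_{1\to\infty}\lesssim\begin{cases}|t|^{-n/2m},&0<|t|\le2,\\ \rho(|t|),&|t|\ge2.\end{cases}$$
*The rate is optimal for every such $V$:*
$$\limsup_{t\to\infty}\ \rho(t)^{-1}\|e^{-itH}P_{ac}\|_{1\to\infty}>0.\tag{2}$$

**Corollary 2.** *Under the same hypotheses, (1) holds if and only if $d=n$ and $\kappa=0$. In particular:*

1. *If $n$ is odd or $n\ge2m$, then (1) holds if and only if every zero-energy solution that tends to $0$ at infinity is $O(\langle x\rangle^{-n})$.*
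2. *If $n=1$, then (1) always holds.*

**Theorem 3.** *Let $m\ge2$, $n\le4m-3$, $\beta>2m$ and $0<\sigma\le n(m-1)$. Then*
$$\|H^{\sigma/2m}e^{-itH}P_{ac}\|_{1\to\infty}\lesssim|t|^{-\sigma/2m}\times\begin{cases}|t|^{-n/2m},&0<|t|\le2,\\ \rho(|t|),&|t|\ge2,\ d>0,\\ (\log|t|)^{-2},&|t|\ge2,\ d=0.\end{cases}$$

For $\Delta^2+V$ on the line, the estimates of [SWY] therefore hold for every $\beta>4$, with no spectral hypothesis and with the endpoint $\sigma=1$ included. For $-\Delta+V$ on $\mathbb R^2$, Schlag's condition $\beta>3$ is lowered to $\beta>2$.

Theorem 1 also covers rough potentials in dimensions $4m\le n<2m(2m-1)$. This is consistent with the counterexamples of [EGG2], which for $m\ge2$ concern wave operators and estimates with a gain of derivatives. We do not claim that our upper limit on $n$ is optimal.

### Method

Energy $R^{-2m}$ for $H$ corresponds to energy $1$ for
$$H_R=H_0+V_R,\qquad V_R(x)=R^{2m}V(Rx).$$
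As $R\to\infty$, the potential collapses to a boundary condition at the origin, as in the theory of point interactions [AGHH]. We show that this boundary condition is always dilation invariant. A limiting eigenfunction with nonzero eigenvalue is then orthogonal to all its nontrivial dilates, and so it vanishes.

This gives resolvent bounds and $L^2$ dispersion estimates that are uniform in $R$ for every threshold type (§4, §5). The threshold type enters the upper bound only through a local elliptic inequality (§6).

The compactness argument is modelled on Agmon's [A]. The dyadic decomposition and the extraction of phases follow [SWY, GS]. For $m=1$, the link between spatial decay of zero eigenfunctions and time decay appears in [GG].

## 2. Notation and standard facts

We write $B_r=B(0,r)$, and $1_x$ for the indicator of $B(x,1)$. The norm $\|\cdot\|$ is the $L^2$ norm or the $L^2$ operator norm, and $L^2_s=\langle x\rangle^{-s}L^2$. Let $\mathcal E=\ker H\subset L^2$, with orthogonal projection $P_0$.

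Fix a radial $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$, and put $\eta=1-\chi$. With $\langle x\rangle_R=(R^{-2}+|x|^2)^{1/2}$ we have
$$|V_R(x)|\lesssim R^{2m-\beta}\langle x\rangle_R^{-\beta}\le\langle x\rangle_R^{-2m}.\tag{3}$$

**(F1) Interior estimates.** Let $Q$ be a ball of radius $r$, and let $K=H_0+W$ with $r^{2m}|W|\lesssim1$ on $Q$. Then
$$\sum_{|\nu|\le2m}r^{|\nu|}\|\partial^\nu u\|_{L^2(Q/2)}\lesssim\|u\|_{L^2(Q)}+r^{2m}\|Ku\|_{L^2(Q)}.$$
Iterating the $L^p$ version with Sobolev embedding gives
$$\|u\|_{L^\infty(Q/2)}\lesssim\sum_{j=0}^nr^{2mj-n/2}\|K^ju\|_{L^2(Q)}.$$

**(F2) Weighted elliptic theory** [K, LM]. Let $W^k_b$ have norm $\sum_{|\nu|\le k}\|\langle x\rangle^{|\nu|-b-n/2}\partial^\nu u\|$. For $b\notin\mathbb Z$, the operator $H_0:W_b^{2m}\to W^0_{b-2m}$ is Fredholm.

Suppose that $b'<b$ are nonintegers, $u\in W_b^{2m}$ and $H_0u\in W^0_{b'-2m}$. Then on $r=|x|>1$, the function $u$ is the sum of an element of $W_{b'}^{2m}$ and finitely many solutions of $H_0p=0$ of the form
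$$p=r^\ell\sum_kY_k(x/r)(\log r)^k,\qquad \ell\in\mathbb Z\cap(b',b).$$

**(F3) The free resolvent** [A, H]. For $s>1/2$, the operator $\mathcal R_0(z)=(H_0-z)^{-1}:L^2_s\to L^2_{-s}$ extends continuously from $\operatorname{Im}z>0$ to $\mathbb R\setminus\{0\}$. Its boundary value is locally of Hölder class $C^\gamma$ when $s>\gamma+1/2$.

If $E\ne0$, $g\in L^2_s$ with $s>1/2$, and $\operatorname{Im}\langle\mathcal R_0(E+i0)g,g\rangle=0$, then $\mathcal R_0(E+i0)g\in L^2_{s-1}$.

For $|x|\ge1$ and $\lambda$ in a compact subset of $(0,\infty)$, partial fractions and Hankel asymptotics give the convolution kernel
$$\mathcal R_0(\lambda^{2m}+i0)(x)=e^{i\lambda|x|}k(\lambda,x),\qquad|\partial_\lambda^jk|\lesssim_j|x|^{-(n-1)/2}.$$

**(F4) Short-range theory** [A], [H, §14.5]. The operator $H$ has no singular continuous spectrum. Its nonzero eigenvalues have finite multiplicity and are discrete in $\mathbb R\setminus\{0\}$. The corresponding eigenfunctions lie in every $L^2_s$. For $m=1$ there are no positive eigenvalues, by Kato's theorem.

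**(F5) High energies for $(m,n)=(1,2)$** (Moulin [M]). Fix a smooth $\theta$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. Suppose $\sup_y\int|V(x)||x-y|^{-1/2}dx<\infty$, as holds here. Then for all sufficiently small $R_1>0$,
$$\|e^{-itH}\theta(R_1^2H)\|_{1\to\infty}\lesssim|t|^{-1}.$$

## 3. Zero-energy solutions

For $b\notin\mathbb Z$, let $N_b$ be the space of zero-energy solutions of degree less than $b$. For a space $N$ of functions, put $N(R)=\{h(R\,\cdot):h\in N\}$. Fix $0<\varepsilon<\min\{1/4,(\beta-2m)/2\}$.

**Lemma 4.** *Each $N_b$ is finite dimensional, and each degree is an integer or $-\infty$. If $\deg h\le\ell\in\mathbb Z$, then for $r\ge1$*
$$h=p_h+O(r^{\ell-\varepsilon}),\qquad p_h=r^\ell(Y_h+Z_h\log r),$$
*with $Y_h,Z_h$ smooth on the sphere. The term $p_h$ is linear in $h$, and it vanishes exactly when $\deg h<\ell$. Moreover:*

*(a) If $\ell<0$, then $Z_h=0$, and $Y_h$ is a sum of spherical harmonics of degrees $2-n-\ell+2j$ with $0\le j<m$. In particular, $Y_h=0$ unless $\ell\le2m-n$, and $Y_h$ has mean zero if $\ell=-n$.*

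*(b) If $\ell=0$, then $Y_h$ is a constant plus harmonics of degrees $2-n+2j$ with $0\le j<m$. The function $Z_h$ is constant, and it vanishes unless $n$ is even and $n\le2m$.*

*Proof.* Multiplication by $V$ is compact from $W^{2m}_b$ to $W^0_{b-2m}$, so $H$ is Fredholm between these spaces. By (F1), a solution in $W_b^{2m}$ is $O(\langle x\rangle^b)$, and a solution of degree less than $b$ lies in $W_b^{2m}$.

Apply (F2) to $H_0h=-Vh$, with $b'<\deg h<b$ and $b-b'<\beta-2m$. This shows that a finite degree is an integer. Taking $b=\ell+\varepsilon$ and $b'=\ell-\varepsilon$ gives the expansion, and interior $L^p$ estimates make the remainder bound pointwise. In particular, $N_b$ is the kernel of the Fredholm operator.

For a spherical harmonic $Y$ of degree $l$ (with $l\in\{0,1\}$ if $n=1$),
$$\Delta^m(r^\ell Y)=\prod_{j=0}^{m-1}(\ell-l-2j)(\ell+n-2+l-2j)\;r^{\ell-2m}Y.$$
The roots in $\ell$ are at most double, and a logarithm requires a double root. The roots $l+2j$ are nonnegative, and they vanish only for $l=j=0$. This gives the form of $p_h$ and statements (a) and (b). ∎

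We write $\|h\|_*$ for a fixed norm on whichever finite-dimensional space of solutions is in use.

Suppose $d>0$. Then $\mathcal E=\{\psi:\deg\psi\le\alpha-n\}$. Expand a solution $h$ with $\deg h\le-\alpha$ at order $-\alpha$, and expand $\psi\in\mathcal E$ at order $\alpha-n$. Integration gives
$$\int\chi(x/R)\,h\bar\psi\,dx=c(h,\psi)\log R+O(\|h\|_*\|\psi\|_*),\qquad c(h,\psi)=\int_{S^{n-1}}Y_h\overline{Y_\psi}.\tag{4}$$
A logarithm in $p_h$ contributes nothing to the main term, because then $\alpha=0$ and $Y_\psi$ has mean zero. The same formula holds with a sharp cutoff. Thus (L1) says that $c(h,\psi)\neq0$ for some pair with $Z_h=0$.

If $H_Rg=0$ and $\zeta\in C_c^\infty$, then $H_R(\zeta g)=[H_0,\zeta]g$. With (F1) and (3), this gives, for $R\ge1$,
$$\langle[H_0,\zeta]g,g'\rangle=0\quad\text{if also }H_Rg'=0,\tag{5}$$
$$|\langle H_Rv,\chi g\rangle|\lesssim\|v\|_{L^2(B_1)}\|g\|_{L^2(B_1\setminus B_{1/4})}.\tag{6}$$

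Define
$$[u]_{b,r}=\|\langle x\rangle_R^{-b-n/2}u\|_{L^2(B_r)}.$$

**Lemma 5.** *Let $b\notin\mathbb Z$, $1\le r<r'\le2$ and $R\ge1$. For each $u\in H^{2m}(B_{r'})$ there is $g\in N_b(R)$ with*
$$[u-g]_{b,r}\lesssim\|u\|_{L^2(B_{r'})}+[H_Ru]_{b-2m,r'},$$
*uniformly in $R$.*

*Proof.* A Fredholm operator has closed range, so $\operatorname{dist}_{W^0_b}(U,N_b)\lesssim\|HU\|_{W^0_{b-2m}}$. Apply this to $U=(\zeta u)(\cdot/R)$, where $\zeta\in C_c^\infty(B_{r'})$ equals $1$ on $B_r$. After rescaling, both sides carry the same factor $R^{-b}$. The commutator $[H_0,\zeta]u$ is supported where $\langle x\rangle_R\approx1$, and (F1) bounds it. ∎

**Lemma 6.** *Let $b>-n/2$ be a noninteger. Write $N_b=N^0\oplus N^+$, where $N^0=\{h:\deg h\le-n/2\}$ and $N^+$ is any complement. As $R\to\infty$, the following hold.*

*(a) A family $g_R\in N^0(R)$ that is bounded in $L^2(B_1)$ tends to $0$ in $L^2(B_1\setminus B_\delta)$ for every $\delta>0$.*

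*(b) The spaces $N^+(R)$ converge, as finite-dimensional subspaces of $W^0_b$, to a dilation-invariant space $\mathcal L$. Its elements are finite sums of terms $r^\ell(Y+Z\log r)$ with integers $\ell>-n/2$.*

*(c) For large $R$, $g^0\in N^0(R)$ and $g^+\in N^+(R)$,*
$$\|g^0\|_{L^2(B_1)}+\|g^+\|_{L^2(B_1)}\lesssim\|g^0+g^+\|_{L^2(B_1)}.$$

*Proof.* (a) Write an element of $N^0$ as $h+\psi$, with $\psi\in\mathcal E$ and $h$ in a fixed complement of $\mathcal E$. A nonzero such $h$ has degree $-n/2$. By Lemma 4, for large $R$,
$$\|h+\psi\|^2_{L^2(B_R)}\gtrsim\|h\|_*^2\log R+\|\psi\|_*^2,\qquad\|h+\psi\|^2_{L^2(B_R\setminus B_{\delta R})}\lesssim_\delta\|h\|_*^2+o(1)\|\psi\|_*^2 .$$
The ratio of the second quantity to the first tends to zero uniformly.

(b) Choose a basis $h_1,\dots,h_q$ of $N^+$ adapted to the filtration by degree. The leading terms $p_i$, of degrees $\ell_i\ge(1-n)/2$, are then linearly independent. In $W_b^0$,
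$$R^{-\ell_i}h_i(R\,\cdot)=p_i+(\log R)\,r^{\ell_i}Z_{h_i}+O(R^{-\varepsilon}).\tag{7}$$
The exterior product of these $q$ vectors is $P(\log R)+o(1)$, where $P$ is a vector-valued polynomial with $P(0)=p_1\wedge\dots\wedge p_q\ne0$. After division by $(\log R)^{\deg P}$, the product converges to a nonzero limit. Hence the spans converge to a space $\mathcal L$ contained in the span of the $p_i$ and the $r^{\ell_i}Z_{h_i}$.

Dilation by $\tau>0$ is bounded and invertible on $W_b^0$, and it maps $N^+(R)$ onto $N^+(\tau R)$. It therefore preserves $\mathcal L$.

(c) By (b), a sequence $g_j\in N^+(R_j)$ with $R_j\to\infty$ that is bounded in $L^2(B_1)$ is precompact there. By (a), bounded sequences from $N^0(R_j)$ converge weakly to zero. So the two spaces are asymptotically orthogonal. ∎

## 4. A uniform limiting absorption principle

**Proposition 7.** *Let $J\subset\mathbb R\setminus\{0\}$ be compact and let $s>1/2$. For all sufficiently large $R$,*
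$$\|(H_R-z)^{-1}\|_{L^2_s\to L^2_{-s}}\le C,\qquad\operatorname{Re}z\in J,\quad0<|\operatorname{Im}z|\le1,$$
*with $C$ independent of $R$.*

*Proof.* We may assume $s\le1$ and $\operatorname{Im}z>0$. If the claim fails, there are $R_j\to\infty$, $z_j$ and $u_j\in H^{2m}$ with
$$\|u_j\|_{L^2_{-s}}=1,\qquad f_j=(H_{R_j}-z_j)u_j\to0\quad\text{in }L^2_s.$$
Self-adjointness gives $\operatorname{Im}z_j\,\|u_j\|^2\to0$. Since $\|u_j\|\ge1$, we may assume $z_j\to E\in J$.

By (3) and (F1), along a subsequence $u_j\rightharpoonup u$ in $L^2_{-s}$ and in $H^{2m}_{loc}(\mathbb R^n\setminus0)$. The limit satisfies $(H_0-E)u=0$ away from the origin.

*Step 1: convergence at infinity.* By (3) and Rellich's theorem,
$$k_j:=(H_0-z_j)\eta u_j=\eta f_j-\eta V_{R_j}u_j+[H_0,\eta]u_j\ \longrightarrow\ k:=[H_0,\eta]u\quad\text{in }L^2_s.$$
Hence $\eta u_j\to\eta u=\mathcal R_0(E+i0)k$ in $L^2_{-s}$. Also
$$\operatorname{Im}\langle\mathcal R_0(E+i0)k,k\rangle=\lim\operatorname{Im}z_j\,\|\eta u_j\|^2=0.$$
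Since $k$ has compact support, (F3) gives $u\in L^2$.

*Step 2: convergence at the origin.* Apply Lemmas 5 and 6 with $b=2m-n/2-1/4$. The quantity $[H_{R_j}u_j]_{b-2m,2}$ is bounded, because its weight is $\langle x\rangle_{R_j}^{1/4}$. On $B_1$ we obtain
$$u_j=g_j^0+g_j^++w_j,\qquad\|w_j\|_{L^2(B_\delta)}\lesssim(\delta+R_j^{-1})^{2m-1/4}\quad(0<\delta\le1),$$
where $g_j^0\in N^0(R_j)$ and $g_j^+\in N^+(R_j)$ are bounded in $L^2(B_1)$. Along a subsequence, $g_j^+\to g\in\mathcal L$.

By (6) and Lemma 6(a),
$$z_j\langle u_j,\chi g_j^0\rangle=\langle H_{R_j}u_j-f_j,\chi g_j^0\rangle\to0.$$
Also $\langle g_j^++w_j,\chi g_j^0\rangle\to0$, because $g_j^0$ concentrates at the origin, where $g_j^++w_j$ has uniformly small mass. Since $E\ne0$, it follows that $\langle g_j^0,\chi g_j^0\rangle\to0$. Hence $g_j^0\to0$ in $L^2(B_1)$.

No mass is therefore lost at the origin. We conclude that $u_j\to u$ in $L^2_{-s}$, so $u\ne0$. Moreover $u=g+w$ on $B_1$, and for small $\delta$
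$$\|w\|_{L^2(B_\delta)}\lesssim\delta^{2m-1/4},\qquad\|g\|_{L^2(B_\delta)}+\|u\|_{L^2(B_\delta)}\lesssim\delta^{1/2}|\log\delta|.\tag{8}$$

*Step 3: $u$ is orthogonal to its dilates.* Fix $\tau>1$, and write $u_\tau=u(\tau\,\cdot)$, with $g_\tau$ and $w_\tau$ defined likewise. Away from $0$ we have $H_0u_\tau=\tau^{2m}Eu_\tau$. Put $\chi_\delta=\chi(\cdot/\delta)$ and $C_\delta=[H_0,\chi_\delta]$. Pairing $H_0((1-\chi_\delta)u)$ with $u_\tau$ gives
$$(1-\tau^{2m})E\,\langle(1-\chi_\delta)u,u_\tau\rangle=\langle C_\delta u,u_\tau\rangle .$$
Since $C_\delta$ is skew-symmetric, the right side equals
$$\langle C_\delta u,w_\tau\rangle-\langle w,C_\delta g_\tau\rangle+\langle C_\delta g,g_\tau\rangle.$$

By (F1) and (8), the first two terms are
$$O\big(\delta^{-2m}\cdot\delta^{1/2}|\log\delta|\cdot\delta^{2m-1/4}\big)=o(1).$$
The third term is zero. Indeed, $g$ and $g_\tau$ both lie in $\mathcal L$, so both are limits of elements of $N^+(R)$, and (5) passes to the limit by (F1).

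Letting $\delta\to0$ gives $\langle u,u_\tau\rangle=0$. Letting $\tau\to1$ gives $u=0$, a contradiction. ∎

Take $J=\{1\le|E|\le4^m\}$ and rescale. This shows that $H$ has no nonzero eigenvalues in some neighbourhood of $0$.

## 5. Uniform dispersion at unit frequency

From now on $R$ is dyadic.

* If $m\ge2$, we allow all $R\in2^{\mathbb Z}$ and put $\beta_*=2m$.
* If $m=1$, we fix a dyadic $R_1$ as in (F5), allow $R>R_1$, and put $\beta_*=\beta$.

In both cases (3) gives $|V_R|\lesssim\langle x\rangle^{-\beta_*}$ on $|x|\ge1/8$, uniformly in $R$.

**Lemma 8.** *The operators $(H_R-i)^{-1}$ are uniformly bounded on each $L^2_s$. For $F\in C_c^\infty(\mathbb R)$ and every $N$, uniformly in $R$,*
$$\|1_xF(H_R)1_y\|\lesssim\langle x-y\rangle^{-N}.$$

*Proof.* We use the Combes–Thomas argument with weights that are constant near the origin. Choose a smooth bounded real function $p$ that is constant on $B_1$ and satisfies $p(x)-p(y)\ge|x-y|-C$. Its derivatives can be bounded independently of $x$ and $y$.

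The operator $e^{\delta p}H_Re^{-\delta p}-H_R$ has order less than $2m$, and its coefficients are $O(\delta)$ and supported outside $B_1$. By (F1), it is $H_R$-bounded with constants $O(\delta)$, uniformly in $R$. Taking $\delta=c|\operatorname{Im}z|$ gives, for nonreal $z$ in a bounded set,
$$\|1_x(H_R-z)^{-1}1_y\|\lesssim|\operatorname{Im}z|^{-1}e^{-c|\operatorname{Im}z||x-y|}.$$
This proves the first claim. The second follows from the Helffer–Sjöstrand formula. ∎

**Proposition 9.** *Let $\varphi\in C_c^\infty(0,\infty)$ and $U_R(t)=e^{-itH_R}\varphi(H_R)P_{ac}(H_R)$. The following hold uniformly in $R,t,x,y$.*

*(i) If $0\le\gamma\le(n-1)/2$ and $\gamma<\beta_*-1$, then $\|1_xU_R(t)1_y\|\lesssim\langle t\rangle^{-\gamma}$.*

*(ii) If $n/2<\gamma<\beta_*-1$, then*
$$\|1_xU_R(t)1_y\|\lesssim\langle t\rangle^{-\gamma}+\langle t\rangle^{-n/2}\Theta(t,x,y).$$
*Here $\Theta$ is the indicator of the event that $|x|+|y|$ or $|x-y|$ lies in $[|t|/C,C|t|]$.*

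*Proof.* We may assume $|t|\ge1$. Fix $s\in(1/2,1]$ with $\gamma\le\beta_*-2s$. Let $J\subset(0,\infty)$ be a compact interval containing $\operatorname{supp}\varphi$ in its interior.

*Step 1: removing embedded eigenvalues.* For each $R$ we find a self-adjoint $K$ such that $U_R(t)=e^{-itK}\varphi(K)$ and, uniformly in $R$,
$$\|(K-z)^{-1}\|_{L^2_s\to L^2_{-s}}\lesssim1\qquad(\operatorname{Re}z\in J,\ 0<\operatorname{Im}z\le1/2).\tag{9}$$

For large $R$, take $K=H_R$ and use Proposition 7. For small $R$ we have $m\ge2$ and $|V_R|\lesssim R^{2m-2}\langle x\rangle^{-2}$. A Neumann series then gives (9) with $K=H_R$.

Finitely many $R$ remain. For these, let $P$ be the projection onto the eigenfunctions of $H_R$ with eigenvalues in $J$, and put
$$K=H_R(1-P)=H_0+W,\qquad W=V_R-H_RP.$$
The operator $K$ has no eigenvalue in $J$. By (F4), $W$ maps $L^2_a$ to $L^2_{a+\beta}$ for every $a$.

Suppose (9) fails for this $K$. Then $(K-z_j)u_j\to0$ in $L^2_s$ for some unit vectors $u_j$ of $L^2_{-s}$, with $z_j\to E\in J$. By (F1) and $2s<\beta$, the sequence $Wu_j$ is precompact in $L^2_s$. In the limit we obtain
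$$0\ne u=-\mathcal R_0(E+i0)Wu .$$
Since $W$ is symmetric, $\operatorname{Im}\langle\mathcal R_0(E+i0)Wu,Wu\rangle=0$. Each application of (F3) now improves the weight of $u$ by $\beta-1$. Hence $u\in L^2$, and $E$ is an eigenvalue of $K$, a contradiction.

*Step 2: a uniformly bounded perturbation.* Put $A=(K-i)^{-1}$, $A_0=(H_0-i)^{-1}$ and $D=A-A_0$. When $K=H_R$,
$$D=A\chi-\chi A_0-A\big([H_0,\eta]+\eta V_R\big)A_0.$$
By Lemma 8, $D$ is uniformly bounded between the spaces
$$L^2_{-s_1}\to L^2_{s_2},\qquad s_1,s_2\ge s,\quad s_1+s_2\le\beta_*.\tag{10}$$
The finitely many finite-rank modifications from Step 1 preserve this bound.

Set
$$G(z)=\big(A-(z-i)^{-1}\big)^{-1}=-(z-i)-(z-i)^2(K-z)^{-1},$$
and define $G_0$ in the same way from $H_0$. Put $T(z)=D-DG(z)D$. By (9), $T(z)$ is uniformly bounded between the spaces (10). The resolvent identities for $A$ and $A_0$ give
$$(K-z)^{-1}-\mathcal R_0(z)=(z-i)^{-2}G_0(z)T(z)G_0(z),\tag{11}$$
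$$T(z)-T(z')=-T(z)\big(G_0(z)-G_0(z')\big)T(z').\tag{12}$$
By (12) and (F3), $T$ extends continuously to $J$. We now evaluate all operators at $z=\lambda^{2m}+i0$, with $\lambda\in I=J^{1/2m}$.

*Step 3: amplitudes.* Let $f_y$ be an $L^2$ unit vector supported in $B(y,1)$, and put $a_y(\lambda)=e^{-i\lambda|y|}G_0f_y$. We claim that for $\nu\ge0$ and $0\le\mu\le(n-1)/2$,
$$\|a_y\|_{C^\nu(I;L^2_{-s-\nu-\mu})}\lesssim\langle y\rangle^{-\mu}.\tag{13}$$

On $B(y,3)$ this follows from (F3) and translation invariance, since the phase costs at most $\langle y\rangle^\nu$.

At a point $w\notin B(y,3)$, use the kernel in (F3) and the inequality $\big||w-y'|-|y|\big|\le|w|+1$ for $y'\in B(y,1)$. They bound the $C^\nu(I)$ norm of $a_y(\cdot)(w)$ by $C\langle w\rangle^\nu\langle w-y\rangle^{-(n-1)/2}$. Splitting the integral at $|w|=|y|/2$ gives
$$\int\langle w\rangle^{-2s-2\mu}\langle w-y\rangle^{1-n}dw\lesssim\langle y\rangle^{-2\mu}.$$
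This proves (13).

Define $a_x$ likewise from a unit vector $f_x$, and put $b(\lambda)=\int a_x\,(Ta_y)$ and $X=|x|+|y|$. We claim that
$$\|b\|_{C^\nu(I)}\lesssim\langle X\rangle^{-\mu}\qquad\text{if }\nu+\mu\le\gamma,\quad\mu\le(n-1)/2.\tag{14}$$

To see this, differentiate $\lfloor\nu\rfloor$ times and, if $\nu$ is not an integer, take a Hölder difference quotient. Use (12) whenever $T$ is differentiated or differenced. The result is a finite sum of chains
$$a_x^{(\nu_0)}\,T\,G_0^{(\nu_1)}\,T\cdots T\,a_y^{(\nu_k)},\qquad\sum\nu_i=\nu,$$
where a fractional order denotes a difference quotient.

By (F3) and (13), a factor of order $\nu_i$ requires the weight $s+\nu_i$ from each adjacent $T$. Give the extra weight $\mu$ to the end with the larger of $|x|$ and $|y|$. The two weights adjacent to any one $T$ then add up to at most $2s+\nu+\mu\le\beta_*$. So (10) applies, and (14) follows.

*Step 4: the oscillatory integral.* By stationary phase, the free evolution satisfies both (i) and (ii). The operator $G_0$ has a symmetric kernel. So, by Stone's formula and (11), it remains to bound integrals
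$$\int e^{\pm it\lambda^{2m}+i\lambda X}\,\tilde\varphi(\lambda)\,b(\lambda)\,d\lambda,$$
where $\tilde\varphi$ is smooth and compactly supported in the interior of $I$.

If $X\notin[|t|/C,C|t|]$, the phase is nonstationary. Take the phase divided by $\max(|t|,X)$ as a new variable. The Fourier transform of a compactly supported $C^\gamma$ function decays with power $\gamma$, so (14) with $(\nu,\mu)=(\gamma,0)$ gives $O(|t|^{-\gamma})$.

Now let $X\approx|t|$. In case (i), use (14) with $(\nu,\mu)=(0,\gamma)$. In case (ii), use it with $\mu=(n-1)/2$ and $\nu=\gamma-\mu>1/2$. By Bernstein's theorem, the Fourier transform of $\tilde\varphi b$ then has $L^1$ norm $O(|t|^{-(n-1)/2})$. Van der Corput's lemma, applied to each plane wave, supplies the remaining factor $|t|^{-1/2}$. ∎

For $m\ge2$, Step 1 also shows that $H$ has no large eigenvalues. Together with (F4), Lemma 4 and §4, this shows that $1-P_{ac}$ has finite rank.

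## 6. The local inequality that determines the rate

Put $\Omega(R)=1$ for $R\le2$. For $R>2$ put
$$\Omega(R)=\begin{cases}R^\alpha(\log R)^\kappa,&d>0,\\ R^{n/2}/\log R,&d=0.\end{cases}$$

**Proposition 10.** *There is an integer $M$ such that, for large $R$ and $v\in D(H_R^M)$,*
$$\|H_Rv\|_{L^\infty(B_{1/2})}\lesssim\Omega(R)\sum_{j=0}^M\|H_R^jv\|_{L^2(B_2)}.$$

*Proof.* Normalize the sum to $1$ and put $u=H_Rv$. We enlarge $M$ finitely many times, so any bound proved for $u$ is also available for $H_Ru,H_R^2u,\dots$ It suffices to find a decomposition
$$u=g+w\ \text{ on }B_1,\qquad\|g\|_{L^\infty(B_1)}\lesssim\Omega(R),\qquad[w]_{1/2-\alpha,1}\lesssim1.\tag{15}$$
Indeed, let $x\in B_{1/2}$, $r=\langle x\rangle_R/4$ and $Q=B(x,r)$. Then (15) gives
$$r^{-n/2}\|u\|_{L^2(Q)}\lesssim\Omega(R)+r^{1/2-\alpha}\lesssim\Omega(R).$$
The same holds for $H_R^ju$ with $j\le n$, and (F1) applies on $Q$ by (3).

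For a zero-energy solution $h$, write $h_R=R^\alpha h(R\,\cdot)$.

**The case $d=0$.** Here $\alpha=n/2$. Lemma 5 gives $u=h_R+\psi_R+w$ with $[w]_{1/2-\alpha,1}\lesssim1$, where $\psi\in\mathcal E$ and $h$ lies in a fixed complement of $\mathcal E$ in $N_{1/2-\alpha}$. We have
$$|h_R|\lesssim\|h\|_*\langle x\rangle_R^{-n/2},\qquad|\psi_R|\lesssim R^{-1/4}\|\psi\|_*\langle x\rangle_R^{-n/2-1/4},$$
$$\langle h_R,\chi h_R\rangle\approx\|h\|_*^2\log R,\qquad\langle\psi_R,\chi\psi_R\rangle\approx\|\psi\|_*^2,\qquad|\langle h_R,\chi\psi_R\rangle|\lesssim\|h\|_*\|\psi\|_*.$$
Pair the decomposition with $\chi h_R$ and with $\chi\psi_R$. Using (6) for $u$ and Cauchy–Schwarz for $w$, we get
$$\|h\|_*\log R\lesssim1+\|\psi\|_*,\qquad\|\psi\|_*\lesssim R^{-1/4}+\|h\|_*.$$
Hence $\|h\|_*+\|\psi\|_*\lesssim1/\log R$, which gives (15).

**The case $d>0$.** For $\psi\in\mathcal E$, put $\psi^\sharp=R^{n-\alpha}\psi(R\,\cdot)$. By Lemma 4 and (6),
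$$|\psi^\sharp|\lesssim\|\psi\|_*\langle x\rangle_R^{\alpha-n},\qquad|\langle u,\chi\psi^\sharp\rangle|\lesssim\|\psi\|_*,\qquad\langle h_R,\chi\psi^\sharp\rangle=\int\chi(x/R)h\bar\psi.\tag{16}$$

*Step 1.* We show that $[u]_{b,r}\lesssim1$ for every noninteger $b<-\alpha$ and every $r<2$. This is trivial for $b\le-n/2$.

Let $-n/2<b<-\alpha$, and assume the bound with exponent $b-2m$ for $H_Ru$. Since $N_b=\mathcal E$, Lemma 5 gives $u=\psi_R+w$ with $[w]_{b,r}\lesssim1$. Pairing with $\chi\psi^\sharp$ yields
$$\|\psi\|_*\lesssim1+\|\langle x\rangle_R^{b+\alpha-n/2}\|_{L^2(B_1)}\lesssim R^{-b-\alpha}.$$
Therefore $[\psi_R]_{b,r}\lesssim R^{b+\alpha}\|\psi\|_*\lesssim1$. The claim follows by induction.

*Step 2.* By Step 1 for $H_Ru$, Lemma 5 applies with $b=1/2-\alpha$. It gives
$$u=h_R+\psi_R+w,\qquad[w]_{1/2-\alpha,1}\lesssim1.$$
Here $\psi\in\mathcal E$, and $h$ lies in a fixed complement $N^+$ of $\mathcal E$ in $N_b$. On $N^+$, the map $h\mapsto p_h$ at order $-\alpha$ is injective. By Lemma 6(c), $\|h_R\|_{L^2(B_1)}\lesssim1$. We claim that
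$$\sup_{B_R}|h|+\sup_{\psi'\in\mathcal E,\ \|\psi'\|_*\le1}\Big|\int\chi(x/R)\,h\overline{\psi'}\Big|\lesssim(\log R)^\kappa.\tag{17}$$

Assume (17), and pair the decomposition with $\chi\psi^\sharp$. Since $|\langle w,\chi\psi^\sharp\rangle|\lesssim\|\psi\|_*$, (16) and (17) give $\|\psi\|_*\lesssim(\log R)^\kappa$. Then (15) holds with $g=h_R+\psi_R$.

*Step 3: proof of (17).* If $\alpha>0$, then $p_h$ has no logarithm, and (7) gives $\|h\|_*\lesssim1$. Now (17) follows from (4), because $c$ vanishes identically when $\kappa=0$.

Let $\alpha=0$, and put
$$q=p_h+Z_h\log R=(Y_h+Z_h\log R)+Z_h\log r.$$
By finite dimensionality, $|Z_h|\lesssim\|q\|_{L^2(B_1)}$ and $\|h\|_*\lesssim\|q\|_{L^2(B_1)}\log R$. By (7), $\|q\|_{L^2(B_1)}\lesssim1+R^{-\varepsilon}\|h\|_*$. Thus $\|q\|_{L^2(B_1)}\lesssim1$, and
$$|Z_h|\lesssim1,\qquad\|h\|_*+\sup_{B_R}|h|\lesssim1+|Z_h|\log R.$$
Since $Y_{\psi'}$ has mean zero,
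$$c(h,\psi')=\int(Y_h+Z_h\log R)\overline{Y_{\psi'}}=O(1).$$
With (4), this proves (17) when $\kappa=1$.

Finally let $\kappa=0$. We first show that $|Z_h|\log R\lesssim1$. This is clear if $Z_h=0$. Otherwise $h/Z_h$ serves as $h_1$ in (L2), so no $h_2$ exists. This means that the constant $1$ does not belong to the fixed finite-dimensional space $\Lambda=\{p_{h'}:h'\in N^+\}$. Hence
$$|Z_h|\log R\approx\operatorname{dist}_{L^2(B_1)}(q,\Lambda)\lesssim1.$$
Since (L1) fails, the linear form $c(\cdot,\psi')$ vanishes on the kernel of $h\mapsto Z_h$. So $|c(h,\psi')|\lesssim|Z_h|\lesssim1/\log R$, and (4) gives (17). ∎

**Corollary 11.** *For $F\in C_c^\infty(0,\infty)$ and every $N$, uniformly in $R$,*
$$|(F(H_R)1_yf)(x)|\lesssim\Omega(R)\langle x-y\rangle^{-N}\|f\|.$$

*Proof.* If $R$ is large and $|x|<1/2$, apply Proposition 10 to $v=H_R^{-1}F(H_R)1_yf$. Otherwise $V_R$ is uniformly bounded on $B(x,1/4)$, and we apply (F1). In both cases Lemma 8, used for the functions $\lambda^jF(\lambda)$ with $j\ge-1$, bounds the resulting local norms. ∎

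## 7. The upper bounds in Theorems 1 and 3

Let $\varphi_0(\lambda)=\theta(\lambda)-\theta(4^{-m}\lambda)$. Then $\sum_R\varphi_0(R^{2m}\lambda)=1$ for $\lambda>0$. Take $\sigma=0$ for Theorem 1, and use $\varphi(\lambda)=\lambda^{\sigma/2m}\varphi_0(\lambda)$ in Proposition 9. If $m=1$, the terms with $R\le R_1$ add up to the operator in (F5), so only $R>R_1$ remains.

If $n<2(\beta_*-1)$, use Proposition 9(ii). This covers Theorem 3 and the cases $n\le2$ of Theorem 1, and we have $2m\gamma>mn\ge n+\sigma$.

In the remaining cases $m\ge2$, $3\le n<2m(2m-1)$ and $\sigma=0$. Then
$$\frac n{2m}<\min\Big\{\frac{n-1}2,\ 2m-1\Big\},$$
so Proposition 9(i) applies with $2m\gamma>n$.

Choose a real $F\in C_c^\infty(0,\infty)$ equal to $1$ on $\operatorname{supp}\varphi$. In the identity $U_R=F(H_R)U_RF(H_R)$, insert partitions of $\mathbb R^n$ into cubes of diameter at most $1$. Apply Corollary 11 and its adjoint to the two outer factors. The kernel of $U_R(t)$ is then bounded by $\Omega(R)^2$ times the bound of Proposition 9. The summation against rapidly decreasing weights only enlarges the constant in $\Theta$, with an error $O(\langle t\rangle^{-\gamma})$.

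Put $L=|t|^{1/2m}$. After rescaling, the kernel of $H^{\sigma/2m}e^{-itH}\varphi_0(R^{2m}H)P_{ac}$ is at most a constant times
$$R^{-n-\sigma}\Omega(R)^2\Big[\langle L/R\rangle^{-2m\gamma}+\langle L/R\rangle^{-mn}\,\Theta\big(tR^{-2m},x/R,y/R\big)\Big].$$
The second term is absent in case (i).

For fixed $t,x,y$, the indicator is nonzero only when $R^{2m-1}$ is comparable to $|t|/(|x|+|y|)$ or to $|t|/|x-y|$. This allows a bounded number of dyadic $R$. Also $\Omega(R)\lesssim\Omega(L)$ for $R\le L$. The sum over $R$ is therefore at most a constant times
$$L^{-n-\sigma}\Omega(L)^2+\sum_{R>L}R^{-n-\sigma}\Omega(R)^2 .$$
For $R>2$, the quantity $R^{-n}\Omega(R)^2$ equals $R^{-d}(\log R)^{2\kappa}$ if $d>0$, and $(\log R)^{-2}$ if $d=0$. Summing gives all the stated upper bounds. ∎

## 8. Optimality

We now prove (2).

**The case $\alpha=\kappa=0$.** As $|y|\to\infty$, multiplication by $V(\cdot+y)$ tends strongly to zero. By Duhamel's formula, the translates of $e^{-itH}$ converge strongly to $e^{-itH_0}$. The translates of the finite-rank operator $1-P_{ac}$ converge strongly to $0$. Hence
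$$\|e^{-itH}P_{ac}\|_{1\to\infty}\ge\|e^{-itH_0}\|_{1\to\infty}=c|t|^{-n/2m}.$$

In the other cases, suppose for contradiction that $\|e^{-itH}P_{ac}\|_{1\to\infty}=o(\rho(t))$ as $t\to\infty$. By taking adjoints, the same holds as $t\to-\infty$.

Choose $F\in C_c^\infty(\mathbb R)$ with $F\ge0$ on $[0,\infty)$ and $F\ge1$ on $[0,1]$. By modifying $F$ on the negative axis, we can arrange that its moments up to order $n$ vanish. Then
$$F(R^{2m}H)P_{ac}=\int\check F(\tau)\,e^{-i\tau R^{2m}H}P_{ac}\,d\tau,$$
where $\check F$ is a Schwartz function that is $O(|\tau|^{n+1})$ at $0$. The upper bounds and dominated convergence give $\|F(R^{2m}H)P_{ac}\|_{1\to\infty}=o(\rho(R^{2m}))$.

The spectrum in a punctured neighbourhood of $0$ is positive and absolutely continuous. So for every $g\in C_c^\infty$,
$$\big\|1_{\{0<|H|\le R^{-2m}\}}\,g\big\|=o\big(\rho(R^{2m})^{1/2}\big).\tag{18}$$

**The cases $d=0$, or $\kappa=1$, or $\alpha>0$ with a solution of degree $-\alpha$.** In all these cases $d<4m$. Indeed, if $d>0$ and $\alpha>0$, then $-\alpha$ is a degree, and Lemma 4(a) gives $d=n-2\alpha\le2m-\alpha$. If $\alpha=0$ and $\kappa=1$, then (4) and Lemma 4 force $n\le2m$.

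Since $d<4m$, summing (18) dyadically gives
$$\big\|H^{-1}1_{\{|H|>R^{-2m}\}}g\big\|=o\big(R^{2m}\rho(R^{2m})^{1/2}\big).$$
Let $h$ be any zero-energy solution and put $u=\chi(\cdot/R)h$. By (F1), $\|u\|+R^{2m}\|Hu\|\lesssim\|h\|_{L^2(B_R)}$. Splitting the spectrum at $|H|=R^{-2m}$, we obtain, uniformly in $h$,
$$|\langle g,u-P_0u\rangle|\le o\big(\rho(R^{2m})^{1/2}\big)\|h\|_{L^2(B_R)}.\tag{19}$$
We contradict (19) in each situation.

* Suppose $\kappa=0$, which includes $d=0$. Take $h$ of degree $-\alpha$. The right side of (19) is $o(1)$. Since $h\notin\mathcal E$ and $\mathcal E$ is finite dimensional, we can choose $g\perp\mathcal E$ with $\langle g,h\rangle\ne0$. The left side is then a nonzero constant for large $R$.
* Suppose (L1) holds, and take its $h$. The right side is $o(\log R)$. By (4), $P_0u=(\log R)\psi_0+O(1)$ with $\psi_0\ne0$. If $\langle g,\psi_0\rangle\neq0$, the left side is comparable to $\log R$.
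* Suppose (L2) holds, and take $h=h_1-(\log R)h_2$. By Lemma 4, $|h|\lesssim1+|\log(\langle x\rangle/R)|+\langle x\rangle^{-\varepsilon}\log R$. So $\|h\|_{L^2(B_R)}\lesssim R^{n/2}$, and the right side is $o(\log R)$. If $g\perp\mathcal E$ and $\langle g,h_2\rangle\ne0$, the left side is comparable to $\log R$.

**The remaining case.** Here $d>0$, $\kappa=0$, and some $\psi\in\mathcal E$ has degree $\alpha-n$. Choose $f_0\in C_c^\infty(\{1<|x|<2\})$ with $\langle f_0,p_\psi\rangle\ne0$, and put $f=R^{-n/2}f_0(\cdot/R)$. By Lemma 4, $R^{d/2}P_0f$ converges to some $\psi_0\ne0$. Choose $g\in C_c^\infty$ with $\langle g,\psi_0\rangle\ne0$. For large $R$,
$$|\langle g,P_0f\rangle|\gtrsim R^{-d/2}.\tag{20}$$

On the other hand, for a fixed large dyadic $r_0$ we can write
$$P_0=F_0(H)-\sum_{r\ge r_0}\varphi_0(r^{2m}H).$$
Here $F_0\in C_c^\infty(\mathbb R)$ equals $1-\theta((r_0/2)^{2m}\lambda)$ for $\lambda\ge0$ and vanishes on the negative spectrum. By Lemma 8, $\langle g,F_0(H)f\rangle=O(R^{-N})$ for every $N$.

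The term $\langle g,\varphi_0(r^{2m}H)f\rangle$ is $O(r^{-d/2}\langle R/r\rangle^{-N})$ by Corollary 11. By (18), it is also $o(r^{-d/2})$ as $r\to\infty$, uniformly in $R$. Dominated convergence in the dyadic variable $r/R$ gives $\langle g,P_0f\rangle=o(R^{-d/2})$. This contradicts (20) and completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** The first statement is immediate from Theorem 1. By Lemma 4, $d=n$ holds exactly when every zero-energy solution tending to $0$ is $O(\langle x\rangle^{-n})$. For part 1, it remains to show that $\kappa=0$ when $\alpha=0$ and $n$ is odd or $n\ge2m$.

In (4), $Y_\psi$ is even and has mean zero. If $n$ is odd, $Y_h$ is a constant plus an odd function. If $n\ge2m$, $Y_h$ is constant. In both cases $c(h,\psi)=0$, so (L1) fails.

By Lemma 4(b), (L2) could hold only for $n=2m$. In that case
$$h_1(R\,\cdot)-(\log R)h_2(R\,\cdot)\to\log r+\mathrm{const},\qquad h_2(R\,\cdot)\to1.$$
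Passing to the limit in (5) gives $\int[H_0,\chi]\log r\,dx=0$. This is false, because $H_0\log r$ is a nonzero multiple of $\delta_0$ when $n=2m$.

For $n=1$, Lemma 4(a) shows that there are no finite negative degrees. Thus $d=1$, and part 2 follows. ∎
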